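# A cut-and-dilate proof of the Musielak–Orlicz–Gauss image theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Huang, Xing, Ye and Zhu on the Musielak–Orlicz–Gauss image problem, including both cases of existence and the converse. We compare an extremal body with one explicit competitor: move inward the supporting hyperplanes whose normals lie in a closed set, then dilate. This gives an inequality between two probability measures, which must therefore be equal. The proof needs no variational formula for Wulff shapes, no weak continuity of curvature measures and no Lagrange multipliers.

## 1. The theorem

Let $n\ge2$. Write $S$ for the unit sphere and $D$ for the closed unit ball of $\mathbb R^n$. Let $\mathcal K$ be the set of compact convex sets with the origin in their interior. The support and radial functions of $K\in\mathcal K$,
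$$h_K(u)=\max_{x\in K}x\cdot u,\qquad \rho_K(\xi)=\max\{t>0:t\xi\in K\},$$
are positive and continuous on $S$, and $\rho_K(\xi)\,\xi\cdot u\le h_K(u)$. When equality holds, we call $u$ a *normal at* $\xi$. Every $\xi\in S$ has a normal. For $\omega\subset S$ put
$$\alpha_K^*(\omega)=\{\xi\in S:\text{ some normal at }\xi\text{ lies in }\omega\}.$$
The set $N_K$ of directions with more than one normal has spherical Lebesgue measure zero [14, Theorem 2.2.5]. For $\xi\notin N_K$, let $\alpha_K(\xi)$ be the unique normal.

Let $G,\Psi:S\times(0,\infty)\to\mathbb R$ be continuous, with continuous partial derivatives $G_t,\Psi_t$ in the second variable. Throughout we assume:

- **(H1)** $G_t<0<\Psi_t$.
- **(H2)** For each $\xi\in S$, $\lim_{t\to0^+}G(\xi,t)=+\infty$ and $\lim_{t\to\infty}\Psi(\xi,t)=+\infty$.
- **(H3)** At least one of $G$ and $\Psi$ is bounded below.

Let $\lambda,\mu$ be nonzero finite Borel measures on $S$, with $\lambda$ absolutely continuous with respect to spherical Lebesgue measure. The *Musielak–Orlicz–Gauss image measure* of $K$ for the triple $\Theta=(G,\Psi,\lambda)$ is
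$$
\widetilde C_\Theta(K,\omega)=\int_{\alpha_K^*(\omega)}
\frac{\rho_K(\xi)\,G_t(\xi,\rho_K(\xi))}
{h_K(\alpha_K(\xi))\,\Psi_t\big(\alpha_K(\xi),h_K(\alpha_K(\xi))\big)}\,d\lambda(\xi).
\tag{1}
$$
The integrand is bounded and strictly negative. The problem is to find $K\in\mathcal K$ with
$$
\frac{\mu}{\mu(S)}=\frac{\widetilde C_\Theta(K,\cdot)}{\widetilde C_\Theta(K,S)}.
\tag{2}
$$
We use the functionals
$$A(K)=\int_S G(\xi,\rho_K(\xi))\,d\lambda(\xi),\qquad
B(K)=\int_S\Psi(u,h_K(u))\,d\mu(u).$$

**Theorem 1.**

**(a)** *If neither $\lambda$ nor $\mu$ is concentrated on a closed hemisphere, then (2) has a solution $K\in\mathcal K$. Given any $K_0\in\mathcal K$, the solution can be chosen with $A(K)=A(K_0)$.*

**(b)** *If $\lambda$ is positive on nonempty open sets and (2) has a solution, then $\mu$ is not concentrated on a closed hemisphere.*

This contains the main theorem of Huang, Xing, Ye and Zhu [1, Theorem 5.2]. That theorem assumes (H1), (H2) and one of the following:

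1. $G>0$ and $\lim_{t\to\infty}G(\xi,t)=0$ for every $\xi$;
2. $\Psi>0$ and $\lim_{t\to0^+}\Psi(\xi,t)=0$ for every $\xi$.

Each of these implies (H3). The authors of [1] already remark that suitable lower bounds should be able to replace positivity.

## 2. Previous work and what is new

The theorem of [1] extends existence results for the dual Minkowski problem with negative index (Zhao [2]), the $L_p$ Aleksandrov problem with $p>0$ (Huang, Lutwak, Yang and Zhang [3]) and the general dual Orlicz–Minkowski problem (Gardner, Hug, Weil, Xing and Ye [4, Theorem 6.4]).

The proof in [1] is the only one I know of the full theorem. It solves a constrained minimization problem and extends the variational formula of Huang, Lutwak, Yang and Zhang [5] to Musielak–Orlicz perturbations. It then uses weak continuity of the measures (1) to justify a Lagrange multiplier argument in two parameters.

Other work treats special or neighbouring cases:

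- Wu, Wu and Xiang [6] treat the $L_p$ Gauss image problem. Homogeneity lets them avoid multipliers, but they rely on the variational lemma of [5].
- Li, Sheng, Ye and Yi [7] treat increasing $G$ by curvature flows, an approach continued in [8].
- The Gauss image problem of Böröczky, Lutwak, Yang, Zhang and Zhao [9] corresponds, up to polarity, to $G=-\log t$ and $\Psi=\log t$. There (H3) fails, and a condition relating $\lambda$ to $\mu$ is needed. For the optimal transport approach to that case, see Oliker [10] and Bertrand [11].

**What is new** is the passage from an extremal body to equation (2), in Steps 2 and 3 below. We perturb by the indicator function of a closed set instead of a continuous function. In each fixed direction, the radial function of the competitor is then known exactly for small values of the parameter. A one-sided comparison suffices, because both measures being compared have mass one.

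| Ingredient of [1] | Replacement here |
|---|---|
| Compactness (Lemmas 5.2, 5.3), applied through polarity in two cases | One symmetric argument (Step 1) |
| Variational formulas (Lemma 3.1, Theorem 3.1) | One explicit competitor (Step 2) |
| Weak continuity (Proposition 4.1(i)) | Not needed |
| Lagrange multipliers (Lemma 5.1) | Not needed |
| The auxiliary polar measure and polar problem | Not needed |
| Converse via spherically convex sets and results of [9] (Lemma 2.1) | A direct observation (Step 4) |

The extremal problem and the use of Fatou's lemma in Step 1 are adapted from [1]. Moving some of the facets of a polytope is a classical device going back to Minkowski and Aleksandrov, and Semenov [12] uses partial rescalings of polytopes for the Gauss image problem. Inequality (4) below has the form of Hall's marriage condition.

Beyond the facts recalled in Section 1, we use only Blaschke's selection theorem and basic measure theory.

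## 3. Proof of Theorem 1

For any $K\in\mathcal K$, the set of pairs $(\xi,u)$ such that $u$ is a normal at $\xi$ is compact. Hence $\alpha_K^*(F)$ is closed whenever $F\subset S$ is closed.

In Steps 1–3 we assume the hypothesis of (a). It says that $\lambda$ and $\mu$ give positive mass to every open hemisphere.

### Step 1. An extremal body

We minimize $B$ over $\{L\in\mathcal K:A(L)\le A(K_0)\}$. Let $(K_j)$ be a minimizing sequence. Both $A(K_j)$ and $B(K_j)$ are bounded above, which has two consequences.

**(i)** *If the functions $\Psi(u,h_{K_j}(u))$ have a common lower bound, then there is $R>0$ with $K_j\subset RD$ for all $j$.*

Otherwise, along a subsequence, $R_jv_j\in K_j$ with $R_j\to\infty$ and $v_j\to v$ in $S$. Then $h_{K_j}(u)\ge R_j\,v_j\cdot u\to\infty$ on the open hemisphere $\{u:u\cdot v>0\}$. By (H2) and Fatou's lemma, $B(K_j)\to\infty$, a contradiction.

**(ii)** *If the functions $G(\xi,\rho_{K_j}(\xi))$ have a common lower bound, then there is $r>0$ with $rD\subset K_j$ for all $j$.*

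Otherwise, along a subsequence, $h_{K_j}(v_j)\to0$ with $v_j\to v$ in $S$. Since $\rho_{K_j}(\xi)\,\xi\cdot v_j\le h_{K_j}(v_j)$, we get $\rho_{K_j}(\xi)\to0$ on the open hemisphere $\{\xi:\xi\cdot v>0\}$. By (H2) and Fatou's lemma, $A(K_j)\to\infty$, a contradiction.

The conclusion of each statement implies the hypothesis of the other. Indeed, $K_j\subset RD$ gives $G(\xi,\rho_{K_j}(\xi))\ge\min_S G(\cdot,R)$, and $rD\subset K_j$ gives $\Psi(u,h_{K_j}(u))\ge\min_S\Psi(\cdot,r)$. One of the hypotheses holds by (H3). Hence $rD\subset K_j\subset RD$ for all $j$.

By Blaschke's theorem we may assume that $h_{K_j}\to h_K$ uniformly, for a compact convex $K$ with $rD\subset K\subset RD$. With $\varepsilon_j=\|h_{K_j}-h_K\|_\infty/r$ we have
$$(1+\varepsilon_j)^{-1}K\subset K_j\subset(1+\varepsilon_j)K,$$
so $\rho_{K_j}\to\rho_K$ uniformly as well. Thus $A(K_j)\to A(K)$ and $B(K_j)\to B(K)$, and $K$ is a minimizer.

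We have $A(K)=A(K_0)$, since otherwise shrinking $K$ slightly would preserve the constraint and decrease $B$. From now on we use only the following consequence of minimality:
$$
\text{no }L\in\mathcal K\text{ satisfies both }A(L)<A(K)\text{ and }B(L)<B(K).
\tag{3}
$$

### Step 2. Cut and dilate

Write $h=h_K$ and $\rho=\rho_K$. Define the positive continuous functions
$$p(\xi)=-\rho(\xi)\,G_t(\xi,\rho(\xi)),\qquad q(u)=h(u)\,\Psi_t(u,h(u)).$$
Put $P=\int_S p\,d\lambda$ and $Q=\int_S q\,d\mu$, and define probability measures by
$$d\bar\lambda=\frac pP\,d\lambda,\qquad d\bar\mu=\frac qQ\,d\mu.$$
We claim that
$$
\bar\mu(F)\le\bar\lambda\big(\alpha_K^*(F)\big)\qquad\text{for every closed }F\subset S.
\tag{4}
$$

Suppose that this fails for $F$. Put $E=\alpha_K^*(F)$ and choose $c$ with $\bar\lambda(E)<c<\bar\mu(F)$. Note that $0<c<1$. For $0<s\le1$ let
$$L_s=\{x\in K:\ x\cdot u\le e^{-s}h(u)\text{ for all }u\in F\},\qquad M_s=e^{cs}L_s.$$
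Then $e^{-s}K\subset L_s\subset K$, so $M_s\in\mathcal K$. By construction,
$$
h_{M_s}(u)\le e^{s(c-\mathbf 1_F(u))}\,h(u)\qquad\text{for all }u\in S.
\tag{5}
$$

The radial function of $L_s$ can be read off directly.

- If $\xi\in E$, then $\rho(\xi)\,\xi\cdot u=h(u)$ for some $u\in F$. The constraint for this $u$, together with $e^{-s}K\subset L_s$, gives $\rho_{L_s}(\xi)=e^{-s}\rho(\xi)$.
- If $\xi\notin E$, then $\max_{u\in F}\rho(\xi)\,\xi\cdot u/h(u)<1$, because $F$ is compact. So for small $s$ the point $\rho(\xi)\xi$ is not cut off, and $\rho_{L_s}(\xi)=\rho(\xi)$.

Thus, for each fixed $\xi\in S$,
$$
\rho_{M_s}(\xi)=e^{s(c-\mathbf 1_E(\xi))}\,\rho(\xi)\qquad\text{for all sufficiently small }s>0.
\tag{6}
$$

The functions $\sigma\mapsto G(\xi,e^\sigma\rho(\xi))$ and $\sigma\mapsto\Psi(u,e^\sigma h(u))$ have derivatives $-p(\xi)$ and $q(u)$ at $\sigma=0$. By continuity of $G_t$ and $\Psi_t$, they are Lipschitz on $[-1,1]$, uniformly in $\xi$ and $u$. Also $|\log(\rho_{M_s}/\rho)|\le s$ on all of $S$, since $e^{-s}K\subset M_s\subset e^sK$. So the bounded convergence theorem applies to the difference quotients. From (6),
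$$\lim_{s\to0^+}\frac{A(M_s)-A(K)}{s}=-\int_S(c-\mathbf 1_E)\,p\,d\lambda=P\big(\bar\lambda(E)-c\big)<0.$$
Since $\Psi$ is increasing in $t$, we may bound $h_{M_s}$ by the right side of (5), which gives
$$\limsup_{s\to0^+}\frac{B(M_s)-B(K)}{s}\le\int_S(c-\mathbf 1_F)\,q\,d\mu=Q\big(c-\bar\mu(F)\big)<0.$$
For small $s$ the body $M_s$ contradicts (3). This proves (4).

### Step 3. The inequality is an equality

For every $\omega\subset S$ we have $\alpha_K^{-1}(\omega)=\alpha_K^*(\omega)\setminus N_K$. Preimages of closed sets are therefore relatively closed, so $\alpha_K$ is continuous on $S\setminus N_K$. Since $\lambda(N_K)=0$, the image of $\bar\lambda$ under $\alpha_K$ is the Borel probability measure
$$\nu(\omega)=\bar\lambda\big(\alpha_K^*(\omega)\big).$$

By (4) and inner regularity, $\bar\mu(\omega)\le\nu(\omega)$ for every Borel set $\omega$. Applying this also to $S\setminus\omega$ gives $\bar\mu=\nu$. Hence, by (1),
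$$
\widetilde C_\Theta(K,\omega)
=-\int_{\alpha_K^{-1}(\omega)}\frac{p}{q\circ\alpha_K}\,d\lambda
=-P\int_\omega\frac{d\nu}{q}
=-P\int_\omega\frac{d\bar\mu}{q}
=-\frac PQ\,\mu(\omega).
\tag{7}
$$
This gives (2) and proves (a).

### Step 4. The converse

Let $K$ solve (2), and let $\lambda$ be positive on nonempty open sets. Fix $v\in S$ and put $F=\{u\in S:u\cdot v\le0\}$.

Every normal $u$ at $v$ satisfies $\rho_K(v)\,v\cdot u=h_K(u)>0$. So the open set $S\setminus\alpha_K^*(F)$ contains $v$, and therefore has positive $\lambda$-measure. It is contained in $\alpha_K^*(S\setminus F)$, because every direction has a normal. As the integrand in (1) is strictly negative, $\widetilde C_\Theta(K,S\setminus F)<0$. By (2), $\mu(S\setminus F)>0$. This proves (b). $\blacksquare$

## 4. Two by-products

The same argument gives two statements that are not part of the theorem in [1].

**Corollary 2 (singular $\lambda$).** *Theorem 1 remains true if absolute continuity of $\lambda$ is replaced by the weaker assumption that $\lambda$ vanishes on Borel sets of finite $(n-2)$-dimensional Hausdorff measure.*

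*Proof.* Absolute continuity was used only to ensure that $\lambda(N_K)=0$. The boundary points of $K$ with more than one outer unit normal can be covered by countably many compact sets of finite $(n-2)$-dimensional Hausdorff measure [14, Theorem 2.2.5]. The map $x\mapsto x/|x|$ is Lipschitz on $\partial K$, so $N_K$ has such a cover too. $\blacksquare$

In the plane, it is therefore enough that $\lambda$ has no atoms. Steps 1 and 2 use no regularity of $\lambda$ at all.

**Corollary 3 (prescribed constant).** *Under the hypotheses of Theorem 1(a), suppose that both $G$ and $\Psi$ are bounded below. Then for every $\kappa>0$ there is $K\in\mathcal K$ with $\widetilde C_\Theta(K,\cdot)=-\kappa\mu$.*

*Proof.* Minimize $A+\kappa B$ over $\mathcal K$. (Fu and Sun [13] use a functional of this form for a related even problem.) Both $A$ and $B$ are bounded below, so both are bounded above along a minimizing sequence. The compactness argument of Step 1 therefore gives a minimizer $K$. It satisfies (3), hence (7). Differentiating $A(e^sK)+\kappa B(e^sK)$ at $s=0$ gives $-P+\kappa Q=0$, so $P/Q=\kappa$. $\blacksquare$
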